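\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\An}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\con}{\overset{1}{\leftrightarrow}}
\newcommand{\sq}{\rightsquigarrow}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{On percolation on top of critical percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fill in all the edges that join two sites of the same critical Bernoulli percolation cluster, and then keep each edge independently with probability $p$. Deng, Jacobsen and Liu conjectured that the threshold of this ``recursive percolation'' is smaller than $1$ in low dimensions and equal to $1$ in high dimensions. We prove this on $\Z^2$ and on $\Z^d$ for $d\ge 11$. In the plane, two sites of a critical cluster remain connected with conditional probability $1-O(1-p)$, whatever their distance. For $d\ge 11$, and for sufficiently spread-out lattices with $d\ge 9$, the mean cluster size is of order $1/(1-p)$, as on a tree. We also show that this last statement is false for sufficiently spread-out lattices in dimension $7$, although the critical clusters have mean-field exponents there.
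\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}

Critical percolation clusters are fragile. If each open edge is erased with a small probability $\eps$, the result is subcritical percolation, and all the large clusters fall apart.

Suppose now that before erasing anything, one adds to each cluster all the lattice edges that have both endpoints in it. This does not change the partition of the lattice into clusters, and one might think that it only delays the collapse. Deng, Jacobsen and Liu \cite{DJL}, who introduced this model under the name {\em recursive percolation}, observed something else in their simulations. On the square lattice, the filled clusters appear to withstand the erasure as long as $p=1-\eps$ exceeds a threshold close to $0.6549$. Above this threshold, connection probabilities decay like a power of the distance, with an exponent that does not depend on $p$. They found a non-trivial threshold in three dimensions as well, and conjectured that there is one in every dimension below six. Above six dimensions, they predicted that the threshold equals $1$ and that the exponents are trivial. As far as we know, neither statement has been proved on any Euclidean lattice.

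In this paper, we prove the first statement for $\Z^2$ and the second one for $\Z^d$ with $d\ge 11$. Both are questions about {\em contacts}. If closing one edge splits a cluster into two large parts, then erasing that edge from the filled cluster is harmless provided that the two parts are adjacent somewhere else. In the plane, two large clusters that come close to each other without being adjacent create six arms, and this is too rare to matter. In high dimensions, large clusters are four-dimensional, so two of them can get away from each other when $d>8$ (see \cite{AS} for the role of dimension eight in the intersection of critical clusters). This also suggests that dimension seven should not behave like a tree, and we show that it does not.

The closest earlier work is the theorem of Kiss, Manolescu and Sidoravicius \cite{KMS} on self-destructive percolation. Their idea, which we use, is that the six-arm exponent being larger than $2$ protects critical crossings against a small density of defects. Van den Berg and Nolin \cite{BN} revisited their proof by means of a six-arm event in which the defects are part of the definition, and the ``seams'' of Section~\ref{Sseam} play the same role here. In high dimensions, the last step of our proof is a form of the separation argument of Aizenman and Newman \cite{AN}. Most of the work there goes into finding a substitute for their tree-graph inequality, which is not available for filled clusters because a connection can rely on arbitrarily long open paths lying elsewhere.

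\subsection{Setup and main statements}

Let $\GG$ be the graph on $\Z^d$, $d\ge2$, in which $x$ and $y$ are adjacent when $0<\|x-y\|_1\le L$. The case $L=1$ is the usual lattice, and large $L$ gives the spread-out lattices. We write $|x|$ for the sup norm, $\Lambda_n(u)=\{x:|x-u|\le n\}$, $\Lambda_n=\Lambda_n(0)$ and $\partial\Lambda_n=\{x:|x|=n\}$. The subgraph induced by a set $K$ of sites is denoted by $\GG[K]$, and $K$ is called {\em connected} if $\GG[K]$ is.

Let $\omega$ be bond percolation on $\GG$ with the critical parameter $p_c$. The words {\em open}, {\em closed} and {\em cluster} refer to $\omega$ unless we say otherwise. We write $K(x)$ for the cluster of $x$, and $x\lra y$ if $y\in K(x)$. Independently of $\omega$ and of each other, the edges of $\GG$ are {\em kept} with probability $p$ and {\em erased} with probability
$$\eps:=1-p .$$

\medbreak\noindent
{\sc Definition.} {\em We write $x\con y$ if $x$ and $y$ are in the same cluster $K$ and are joined by a path of kept edges of $\GG[K]$. The classes of this relation are the first-generation clusters.}
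\medbreak

The edges of such a path may be open or closed. The mean cluster size and the threshold of recursive percolation are
$$\chi_1(p):=\sum_x P[0\con x]\qquad\hbox{and}\qquad p_1:=\sup\{p:\chi_1(p)<\infty\}.$$
Clearly $p_c\le p_1\le 1$.

\begin{proposition}[The planar threshold is non-trivial]\label{main1}
On the square lattice, $1/2<p_1<1$. Moreover, there are positive constants $c$, $C$, $\eps_0$ such that the following hold for all $\eps\le\eps_0$.
\begin{enumerate}
\item[(i)] For all $x$ and $y$, $\ P[x\con y]\ge(1-C\eps)\,P[x\lra y]$.
\item[(ii)] Let $m=\lceil n^{1-c}\rceil$. With probability at least $1-Cn^{-c}$, for every open path $\gamma$ in $\Lambda_n$, any two subpaths of $\gamma$ of diameter at least $2m$ are joined by a path of kept edges that stays in the cluster of $\gamma$ and within distance $m$ of $\gamma$.
\item[(iii)] If $K$ is Kesten's incipient infinite cluster, then with probability at least $1-C\eps$, there is an infinite path of kept edges of $\GG[K]$ starting at the origin. In particular, $p_c(\GG[K])<1$ almost surely.
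\end{enumerate}
\end{proposition}

Item (i) says that the two-point function stays comparable to the critical one on a whole interval of values of $p$, which is the phase seen in \cite{DJL}. Item (ii), combined with the Russo--Seymour--Welsh (RSW) estimates, shows that first-generation clusters cross large rectangles of any fixed shape with probability bounded below. So the threshold is also smaller than $1$ when it is defined through crossing probabilities.

We turn to high dimensions. Let $\tau_q(x)$ be the probability that $0$ and $x$ are connected in percolation with parameter $q$, and let $\chi(q)=\sum_x\tau_q(x)$. The estimate
\begin{equation}\label{tpe}
\tau_{p_c}(x)\asymp(1+|x|)^{2-d}
\end{equation}
is known for $L=1$ and $d\ge 11$ \cite{Ha,FH}, and for $d\ge7$ when $L$ is large \cite{HHS}. When $d\ge 9$, it implies the {\em square condition}
\begin{equation}\label{square}
\sum_x(\tau_{p_c}*\tau_{p_c})(x)^2<\infty .
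\end{equation}

\begin{proposition}[Tree-like behaviour above eight dimensions]\label{main2}
If (\ref{square}) holds, then $p_1=1$ and $\chi_1(p)\asymp 1/(1-p)$ for $p\in[0,1)$. This is the case for the usual lattice when $d\ge11$, and for sufficiently spread-out lattices when $d\ge9$.
\end{proposition}

In \cite{DJL}, the construction is iterated, each generation being built on the previous one taken at its threshold. When $p_1=1$, the critical first-generation clusters are the clusters of $\omega$. Proposition~\ref{main2} therefore shows that the thresholds of all generations equal $1$, as predicted.

\begin{proposition}[Faster divergence in dimension seven]\label{main3}
If $d=7$ and (\ref{tpe}) holds (for instance if $L$ is large), then $\chi_1(p)\ge c\,(1-p)^{-8/7}$ for some $c>0$ and all $p<1$.
\end{proposition}

So the high-dimensional prediction, with ``trivial exponents'' understood as those of a tree, does not extend to all $d>6$.

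Section~\ref{Sreview} lists the known results that we use. Proposition~\ref{main1} is proved in Sections~\ref{Stouch}--\ref{Splane}, Proposition~\ref{main2} in Section~\ref{Shigh} and Proposition~\ref{main3} in Section~\ref{Sseven}. Section~\ref{Sopen} says which parts of the conjecture remain open.

\section{Review of known estimates}\label{Sreview}

We use the FKG and BK inequalities, Russo's formula and the basic facts about subcritical percolation as they appear in \cite{G}. The positive constants $c$ and $C$ depend only on $\GG$, and their values may change from line to line.

\subsection{Arms in the plane}
Here $\GG$ is the square lattice, so that $p_c=1/2$. For integers $1\le r<R$, let $\An(u;r,R)$ be the graph induced by $\{x:r\le|x-u|\le R\}$. Its boundary consists of the sites with $|x-u|=r$ (inner boundary) and those with $|x-u|=R$ (outer boundary). A path or a connected set in the annulus {\em crosses} it if it meets both. We omit $u$ when $u=0$.

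\begin{lemma}[RSW, see \cite{G}]\label{Lrsw}
Uniformly in $r\ge1$, there is an open circuit around $\Lambda_r$ in $\Lambda_{2r}\setminus\Lambda_r$ with probability at least $c$, and $\An(r,2r)$ has no open crossing with probability at least $c$. There is $\lambda>0$ such that the probability of an open crossing of $\An(r,R)$, and that of a dual crossing, are at most $C(r/R)^\lambda$.
\end{lemma}

A dual crossing is a path of faces that crosses only closed edges.

\begin{lemma}[Six arms]\label{Lsix}
The probability that $\An(r,R)$ has six vertex-disjoint crossings which are, in cyclic order, open, dual, dual, open, dual, dual, is at most $C(r/R)^{2+\lambda}$.
\end{lemma}

Indeed, if one dual crossing is dropped, the probability is at most $C(r/R)^2$. This is the universal five-arm estimate (see \cite{KSZ}, \cite[Theorem 24]{N}, and \cite{DMT} for bond percolation on $\Z^2$). Reimer's inequality \cite{R} and Lemma~\ref{Lrsw} then give Lemma~\ref{Lsix}, as in \cite[Section 4]{KMS}.

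Finally, the law of $\omega$ given $0\lra\partial\Lambda_N$ converges weakly as $N\to\infty$ \cite{K}. The incipient infinite cluster is the cluster of the origin under the limit law.

\subsection{Mean-field estimates}
The function $\chi$ is finite and continuous on $[0,p_c)$, and one always has $\chi(q)\ge c/(p_c-q)$ \cite{AN}. The triangle condition states that $(\tau_{p_c}*\tau_{p_c}*\tau_{p_c})(0)<\infty$. It follows from (\ref{square}), and also from (\ref{tpe}) when $d\ge7$.

\begin{lemma}[\cite{AN,BA}, see also \cite{Hu}]\label{Lmf}
Under the triangle condition, $\chi(q)\le C/(p_c-q)$ for $q<p_c$, and the critical cluster of the origin has at least $n$ sites with probability at most $Cn^{-1/2}$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.1]{HMS}}]\label{Lhms}
If $d\ge7$ and (\ref{tpe}) holds, then for all $q\le p_c$ and all $x$, one has $\tau_q(x)\le C\exp(-c(p_c-q)^{1/2}|x|)$.
\end{lemma}

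\section{Planar clusters that cross an annulus without touching}\label{Stouch}

Until the end of Section~\ref{Splane}, $\GG$ is the square lattice. The {\em clusters of an annulus} are those of the restriction of $\omega$ to it. Let $N(r,R)$ be the event that $\An(r,R)$ has two distinct crossing clusters that are not adjacent.

\begin{lemma}\label{Lnotouch}
For every integer $M\ge2$, $\ \limsup_{r\to\infty}P[N(r,Mr)]\le CM^{-2-\lambda}$.
\end{lemma}

The boundaries of the two clusters provide four dual crossings with no common edge, but these crossings may share faces. We deal with this by showing that the number of places where they can do so is tight.

\begin{proof}
Let $N'(r,R)$ be the event that $\An(r,R)$ has two distinct crossing clusters $A$ and $B$ that are not adjacent and have no common neighbour in the annulus. On this event, no face of the annulus has a corner in $A$ and a corner in $B$. An open crossing in $A$ and one in $B$ cut the annulus into two sectors. In each sector, the edges with exactly one endpoint in $A$ are closed and separate the two crossings. By duality, they contain a dual crossing of the sector, all of whose faces have a corner in $A$. The same holds for $B$. These four dual crossings are vertex-disjoint, so Lemma~\ref{Lsix} gives
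\begin{equation}\label{Nprime}
P[N'(r,R)]\le C(r/R)^{2+\lambda}.
\end{equation}

We may assume that $M\ge8$, and also that $M$ is even, since $N(r,R)$ decreases with $R$. Let $X$ be the number of crossing clusters of $\An=\An(r,Mr)$. By Lemma~\ref{Lrsw} and the BK inequality, $P[X\ge j]\le(1-c)^j$. If $A$ and $B$ are distinct non-adjacent crossing clusters, a {\em pinch} of $(A,B)$ is a site $u$ of $\An$ adjacent to both. Note that $u\notin A\cup B$. Let $Y$ be the number of such triples $(A,B,u)$.

Given a triple, open one edge from $u$ to $A$ and close all other edges of $\An$ at $u$. In the new configuration, $A\cup\{u\}$ and $B$ are crossing clusters, and $u$ is the {\em only} site of the former that is adjacent to the latter. Hence the new configuration and this ordered pair of clusters determine the triple, and they determine the old configuration up to $16$ choices. All configurations in $\An$ are equally likely, so
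$$E[Y]\le 16\,E[X^2]\le C .$$

Fix $h\ge1$. Suppose that $N(r,Mr)$ holds with clusters $A$ and $B$, that $Y\le h$, and that $N'(2r,Mr/2)$ fails. Then $(A,B)$ has a pinch $u$ in $\An(2r,Mr/2)$, and both $A$ and $B$ contain open crossings of $\An(u;2,r)\subset\An$. Let $\ell=\lfloor\log_2r\rfloor$. At most $2h$ of the annuli $\An(u;2^j,2^{j+1})$, $1\le j<\ell$, contain a pinch of $(A,B)$. The maximal runs of the remaining ones form at most $2h+1$ disjoint annuli, in each of which a translate of $N'$ occurs. We sum over $u$ and over the exceptional values of $j$, and use (\ref{Nprime}) and independence. The probability of this case is at most
$$(Mr+1)^2\,\ell^{2h}\,C^{2h+1}\,2^{-(2+\lambda)(\ell-1-2h)},$$
which tends to $0$ as $r\to\infty$. The limsup in the lemma is therefore at most $CM^{-2-\lambda}+C/h$, and $h$ is arbitrary.
\end{proof}

\section{Allowing contacts along erased edges}\label{Sseam}

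We now let the two sides touch, provided that all the edges between them are erased. The definition is designed to pass to smaller annuli.

\medbreak\noindent
{\sc Definition.} {\em A seam in an annulus $\An$ is a pair $(S,T)$ of disjoint sets of sites of $\An$ such that:
\begin{enumerate}
\item[(a)] $S\cup T$ is a union of clusters of $\An$, each of which meets the boundary of $\An$;
\item[(b)] every connected component of $\GG[S]$ and of $\GG[T]$ meets the boundary of $\An$;
\item[(c)] all edges between $S$ and $T$ are erased.
\end{enumerate}
The seam is crossing if $\GG[S]$ and $\GG[T]$ both contain a path that crosses $\An$.}
\medbreak

If $\An'\subset\An$ is another annulus, with any centre, then $(S\cap\An',T\cap\An')$ is a seam in $\An'$. Indeed, a path from a site of $\An'$ to the boundary of $\An$ must meet the boundary of $\An'$, and it does so before leaving $\An'$.

Let $W(u;r,R)$ be the event that $\An(u;r,R)$ has a crossing seam. It depends only on the edges of that annulus. We set $w(n)=P[W(0;2,n)]$, with the convention that $W(u;2,n)$ always holds when $n\le2$. Let $\kappa=\lambda/2$.

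\begin{lemma}\label{Lseam}
There is $\eps_0>0$ such that $w(n)\le C(1+n)^{-2-\kappa}$ for all $n\ge0$ and all $\eps\le\eps_0$.
\end{lemma}

\begin{proof}
{\em Seams without contacts.} Let $W_0(r,R)$ be the event that $\An(r,R)$ has a crossing seam with no edge between $S$ and $T$. Suppose that $W_0(r,2^kr)$ holds, with $k\ge3$. Each cluster in (a) is then contained in $S$ or in $T$. Follow a crossing path of $\GG[S]$ outwards, and consider its last site whose cluster meets the inner boundary. Either this site is on the outer boundary, or the cluster of the next site meets the outer boundary. In both cases, there is $j\in\{0,\dots,k-1\}$ such that $S$ contains open crossings of $\An(r,2^jr)$ and of $\An(2^{j+1}r,2^kr)$ (annuli with equal radii are ignored). The same holds for $T$ with some $j'$.

Removing the dyadic annuli of indices $j$ and $j'$ leaves at most three disjoint annuli, whose ratios of radii have product at least $2^{k-2}$. The event $N$ occurs in each of them. By independence and Lemma~\ref{Lnotouch},
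$$\limsup_{r\to\infty}P[W_0(r,2^kr)]\le Ck^2\,2^{-(2+\lambda)k}.$$
We can therefore fix first a large power $M$ of two, and then $r_0\ge3$, such that
\begin{equation}\label{W0}
P[W_0(2r,Mr/2)]\le\theta/2\quad\hbox{for all }r\ge r_0,\qquad\hbox{where }\theta:=(2M)^{-2-\kappa}.
\end{equation}
These choices do not depend on $\eps$.

{\em A contact creates a seam around it.} Suppose that $(S,T)$ is a crossing seam in $\An(r,Mr)$ and that $W_0(2r,Mr/2)$ fails. Then $\An(2r,Mr/2)$ contains an edge $uv$ with $u\in S$ and $v\in T$. By (c), it is erased. By (b), $u$ and $v$ are joined, in $\GG[S]$ and $\GG[T]$ respectively, to sites at distance at least $r$ from $u$. So $W(u;2,r)$ holds, and this event does not depend on the edge $uv$. There are at most $16M^2r^2$ choices for $(u,v)$. Hence, for $r\ge r_0$,
\begin{equation}\label{rec}
P[W(0;r,Mr)]\le\theta/2+16M^2r^2\,\eps\,w(r).
\end{equation}

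{\em Induction.} Let $r_i=r_0(2M)^i$ and $\eps_0=\theta/(32M^2r_0^2)$. Suppose that $P[W(0;r_j,Mr_j)]\le\theta$ for all $j<i$. The corresponding annuli are disjoint and contained in $\An(2,r_i)$, so $w(r_i)\le\theta^i$. It follows that $r_i^2w(r_i)\le r_0^2$, and (\ref{rec}) gives $P[W(0;r_i,Mr_i)]\le\theta$. Thus $w(r_i)\le\theta^i=(r_0/r_i)^{2+\kappa}$ for every $i$. Since $w$ is non-increasing, the lemma follows.
\end{proof}

\section{Proof of Proposition \ref{main1} using Lemma \ref{Lseam}}\label{Splane}

\subsection{A lost connection creates a seam}

\begin{lemma}\label{Lcut}
Let $K$ be a cluster of the restriction of $\omega$ to a set $\Omega\subset\Z^2$. Let $U$ and $V$ be non-empty connected subsets of $K$, and let $S_0$ be the set of sites that can be reached from $U$ along kept edges of $\GG[K]$. Suppose that $S_0\cap V=\emptyset$.

Then $K$ can be split into connected sets $S\supset U$ and $T\supset V$ such that every edge $uv$ with $u\in S$ and $v\in T$ is erased and has $u\in S_0$. For such an edge, $W(u;2,m)$ holds whenever $\Lambda_m(u)\subset\Omega$ and each of $U$ and $V$ has a site at distance at least $m$ from $u$.
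\end{lemma}

\begin{proof}
The set $S_0$ is connected. Let $T$ be the component of $\GG[K\setminus S_0]$ that contains $V$, and let $S=K\setminus T$. Every other component of $\GG[K\setminus S_0]$ is adjacent to $S_0$, so $S$ is connected. An edge from $T$ to $S$ ends in $S_0$, and is therefore erased.

Now let $m\ge3$, and intersect $S$ and $T$ with $\An(u;2,m)$. The sites $u$ and $v$ lie in the hole of this annulus. Every site of $K$ is joined to $u$ by an open path, which gives (a). The sets $S\ni u$ and $T\ni v$ are connected, which gives (b). Both reach distance $m$ from $u$, so the seam is crossing.
\end{proof}

\subsection{Macroscopic connections}
We prove (ii) with $c=\kappa/(3+\kappa)$. By Lemma~\ref{Lseam}, the probability that $W(u;2,m)$ holds for some $u\in\Lambda_n$ is at most $Cn^2m^{-2-\kappa}\le Cn^{-c}$. Suppose that there is no such $u$.

Let $U$ and $V$ be the two subpaths of $\gamma$, let $\Omega$ be the union of the boxes $\Lambda_m(u)$ over $u\in\gamma$, and let $K$ be the cluster of $\gamma$ in $\Omega$. If $U$ and $V$ were not joined by kept edges of $\GG[K]$, Lemma~\ref{Lcut} would apply, and $\gamma$ would contain an edge $uv$ from $S$ to $T$. Each of $U$ and $V$ has a site at distance at least $m$ from $u$. So $W(u;2,m)$ would hold, a contradiction.

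\subsection{Connections from a given point}
For (i) and (iii), we need to know that conditioning on a long connection does not make seams much more likely. Let $X$ and $Y$ be sets of sites that are disjoint from $\Lambda_{2m}(u)$. We claim that
\begin{equation}\label{glue}
P[X\lra Y,\ W(u;2,m),\ \hbox{some edge at $u$ is erased}]\le C\eps\,w(m)\,P[X\lra Y].
\end{equation}
This is clear if $m\le2$, even without the condition on $X$ and $Y$. Otherwise, let $E$ be the event that $X\lra Y$ holds once all edges of $\Lambda_m(u)$ have been opened. By independence, the left-hand side is at most $4\eps\,w(m)P[E]$. If $E$ holds and there is an open circuit around $\Lambda_m(u)$ in $\Lambda_{2m}(u)\setminus\Lambda_m(u)$, then $X\lra Y$. The FKG inequality and Lemma~\ref{Lrsw} give $P[E]\le CP[X\lra Y]$, and (\ref{glue}) follows.

To prove (i), let $m(u)=\lfloor\min(|u-x|,|u-y|)/3\rfloor$. Suppose that $x\lra y$ holds and $x\con y$ fails. Lemma~\ref{Lcut}, with $\Omega=\Z^2$, $U=\{x\}$ and $V=\{y\}$, provides an erased edge $uv$ such that $W(u;2,m(u))$ holds. By (\ref{glue}) and Lemma~\ref{Lseam},
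$$P[x\lra y]-P[x\con y]\le C\eps\,P[x\lra y]\sum_uw(m(u))\le C\eps\,P[x\lra y].$$
Summing over $y$ shows that $\chi_1(p)=\infty$ for small $\eps$, so that $p_1<1$.

To prove (iii), let $N\ge2n$, and suppose that $0\lra\partial\Lambda_N$ holds and $0\con\partial\Lambda_n$ fails. Apply Lemma~\ref{Lcut} to $U=\{0\}$ and a site of $K(0)\cap\partial\Lambda_N$. We get an erased edge $uv$ with $|u|<n$ such that $W(u;2,\lfloor|u|/3\rfloor)$ holds. Summing (\ref{glue}) over $u$ gives
$$P[0\con\partial\Lambda_n\mid0\lra\partial\Lambda_N]\ge1-C\eps .$$
For $R>n$, let $E_{n,R}$ be the event that $0\con\partial\Lambda_n$ holds for the restriction of $\omega$ to $\Lambda_R$. It depends on finitely many edges. It occurs as soon as $0\con\partial\Lambda_n$ and $\Lambda_R\setminus\Lambda_n$ contains an open circuit around $\Lambda_n$. By the FKG inequality and Lemma~\ref{Lrsw}, the conditional probability of such a circuit tends to $1$ as $R\to\infty$, uniformly in $N$. We obtain (iii) by letting $N$, then $R$, then $n$ tend to infinity. Its last sentence follows by letting $\eps\to0$.

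\subsection{The lower bound on the threshold}
This is a simple case of the method of Aizenman and Grimmett \cite{AG}. Call a site even if the sum of its coordinates is even. The even sites are isolated in $\omega$ independently with probability $1/16$, and a first-generation path does not go through an isolated site.

Consider therefore the model in which edges are present with probability $p$ and even sites are present with probability $s$. Let $f(p,s)$ be the probability that $0$ is joined to a given $x\ne0$ within a given finite box. If an edge is present and pivotal, then its even endpoint is pivotal. By Russo's formula, $\partial_pf\le(4/p)\,\partial_sf\le10\,\partial_sf$ for $p\ge2/5$. Hence $f(p,15/16)\le f(p-1/160,1)$ for $p\ge1/2$. Letting the box grow and summing over $x$, we get $\chi_1(p)\le\chi(p-1/160)$. So $p_1\ge1/2+1/160$, and Proposition~\ref{main1} is proved. \qed

\section{Bridges of filled clusters above eight dimensions}\label{Shigh}

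In this section and the next one, $p\ge1/2$ and $\omega$ has a parameter $q\in[p_c/2,p_c)$, so that all sums converge. All constants are uniform in $q$. We write
$$\tau=\tau_q,\qquad\chi=\chi(q),\qquad\tau_-=\tau_{pq},\qquad\chi_-=\chi(pq).$$
The last two describe percolation of the edges that are both open and kept, and Lemma~\ref{Lmf} gives $\eps\chi_-\le C$. Let $\chi_1(q,p)$ be the mean size of the first-generation cluster of the origin. The event $0\con x$ is increasing and is witnessed by finitely many edges, so $\chi_1(q,p)$ increases to $\chi_1(p)$ as $q\uparrow p_c$. An edge is {\em marked} if it is open and erased. We write $D$ for the indicator function of the set formed by the origin and its neighbours.

\subsection{A weaker connection event}
We now assume (\ref{square}). Let $\Box$ be the convolution of four copies of $\tau_{p_c}$. As the convolution of two square-summable functions, it is bounded and tends to $0$ at infinity. Set
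$$\delta(\eps):=\eps\,\|\tau_{pp_c}*\Box\|_\infty .$$
For each $t>0$, we have $\delta(\eps)\le Ct+\eps\|\Box\|_\infty\#\{x:\Box(x)>t\}$. Hence $\delta(\eps)\to0$ as $\eps\to0$.

\medbreak\noindent
{\sc Definition.} {\em For a finite non-empty set $U$ and a site $x$, we write $U\sq x$ if $U\cup\{x\}$ is contained in one cluster $K$, and if no single erased edge separates $x$ from all the sites of $U$ in $\GG[K]$.}
\medbreak

A separating edge is a bridge of $\GG[K]$. Such a bridge has to be open, so it is marked if it is erased. The event $U\sq x$ is increasing both in the set of open edges and in the set of kept edges. When it holds, it is witnessed by the open edges of $K$, together with the information of which of them are kept. This lets us use it in the BK inequality. Define
$$H(z):=\sum_xP[\{0,z\}\sq x]\qquad\hbox{and}\qquad G:=H(0)=\sum_xP[0\sq x].$$
The function $H$ is even, and it is summable because subcritical cluster sizes have a finite second moment. Also, $\chi_-\le\chi_1(q,p)\le G$. The following bound replaces the tree-graph inequality.

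\begin{lemma}\label{Ltree}
For all sufficiently small $\eps$ and all $z$, $\ (\tau*\tau*H)(z)\le CG\,(\Box(z)+\delta(\eps))$.
\end{lemma}

We first use it to conclude, and prove it afterwards.

\subsection{Counting by the first marked bridge}
A connected pair of sites has at most one {\em first} marked bridge between them. Gluing a $\sq$ connection to an ordinary connection produces such a bridge, at a cost of order $\eps$. We will deduce that $\eps G\chi\le C\chi$.

\begin{proof}[Proof of Proposition \ref{main2}]
We have $\chi_1(p)\ge\chi(pp_c)\ge c/\eps$. Since $\chi_1$ is non-decreasing, it suffices to show that $G\le C/\eps$ for small $\eps$.

Let $z_l=(lL,0,\dots,0)$, so that $z_l$ and $z_{l'}$ are adjacent exactly when $|l-l'|=1$. For an integer $k$, let $E(x,y)$ be the event that $0\sq x$, that $z_k\lra y$, and that $K(0)$ and $K(z_k)$ are at graph distance at least $3$. We can sample $K(0)$ first, and then use an independent copy $\omega'$ of $\omega$ on the edges that do not meet it. If the $\omega'$-cluster of $z_k$ stays at distance at least $3$ from $K(0)$, then it equals $K(z_k)$. Moreover,
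$$\sum_xP[0\sq x,\,0\lra z]\le H(z)\quad\hbox{and}\quad\sum_yP[z_k\lra y,\,z_k\lra z']\le\chi\,(\tau*\tau)(z'-z_k),$$
the second bound being the tree-graph inequality \cite{AN}. A union bound over the pairs $z,z'$ at distance at most $2$ gives
$$\sum_{x,y}P[E(x,y)]\ge G\chi-\chi\,(D*D*\tau*\tau*H)(z_k).$$
By Lemma~\ref{Ltree}, we can fix $k$ so that the right-hand side is at least $G\chi/2$ for all small $\eps$.

Suppose that $E(x,y)$ holds. Let $A=K(0)$ and $B=K(z_k)$, and let $A^+$ and $B^+$ be these sets together with their neighbours. The sets $A^+$ and $B^+$ are disjoint. Let $j$ be the first index with $z_j\in B^+$, and let $i$ be the last index before $j$ with $z_i\in A^+$. None of $z_0,\dots,z_j$ is in $B$. We modify the configuration in three steps:
\begin{itemize}
\item Close all edges at those sites among $z_0,\dots,z_j$ that are not in $A$.
\item Open the path $z_0z_1\cdots z_j$ and one edge from $z_j$ to $B$.
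\item Declare the edges of $z_0\cdots z_i$ kept, and the edge $g=z_iz_{i+1}$ erased.
\end{itemize}
No open edge of $A$ or $B$ has been closed. The new cluster of the origin is the disjoint union of $A\cup\{z_0,\dots,z_i\}$ and $\{z_{i+1},\dots,z_j\}\cup B$. By the choice of $i$ and $j$, the only edge of $\GG$ between these two sets is $g$. So $g$ is a marked bridge of the filled cluster, and it separates $x$ from $y$. No marked edge separates $x$ from $0$, because $0\sq x$ held before and $g$ is not an edge of $\GG[A]$. No marked edge separates $0$ from $z_i$ either. Hence $g$ is the first marked bridge on the way from $x$ to $y$.

Let $F_l(x,y)$ be the event that $x\lra y$ and that the first marked bridge of $\GG[K(x)]$ on the way from $x$ to $y$ is $z_lz_{l+1}$. The modification only involves edges at $z_0,\dots,z_k$, and it erases at most one edge that was kept. Therefore
$$\sum_{l<k}P[F_l(x,y)]\ge c\eps\,P[E(x,y)].$$
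By translation invariance, $\sum_{x,y}P[F_l(x,y)]$ is the sum over $y$ of the probability that $0\lra y$ and that the first marked bridge from $0$ to $y$ is a translate of $z_0z_1$. It is thus at most $\chi$. We conclude that $c\eps G\chi/2\le k\chi$.
\end{proof}

\subsection{A linear inequality for $H$}

\begin{proof}[Proof of Lemma \ref{Ltree}]
Suppose that $\{0,z\}\sq x$. Choose a self-avoiding open path $\gamma$ from $0$ to $x$, and a self-avoiding open path from $z$ to a site $w$ of $\gamma$ that meets $\gamma$ only at $w$. We distinguish several cases. In each one, we bound the contribution to $H(z)$ by the BK inequality. Each specified marked edge will be distinct from all the witnesses, and so contributes an independent factor of at most $\eps$.

\medbreak
{\em Case 1: $\gamma$ has no marked edge after $w$.} The contribution is at most $\chi_-\,(\tau*\tau)(z)$.

\medbreak
Otherwise, let $e=uu'$ be the first marked edge of $\gamma$ after $w$, traversed from $u$ to $u'$. Let $\mathcal T$ be the tree made of the three legs (possibly of length zero) from $w$ to $0$, to $z$ and to $u$. The edges of the last leg are kept. Let $\omega^\circ$ be obtained from $\omega$ by closing $e$ and the edges of $\mathcal T$, and let $B$ be the $\omega^\circ$-cluster of $u'$. It contains $x$.

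\medbreak
{\em Case 2: $u'\sq x$ in $\omega^\circ$.} The contribution is at most $C\eps\chi_-G\,(\tau*\tau)(z)$.

\medbreak
In the remaining cases, some marked bridges of $\GG[B]$ separate $u'$ from $x$. Let $f=vv'$ be the last of them on the way from $u'$ to $x$. It splits $B$ into $B'\supset\{u',v\}$ and $B''\supset\{v',x\}$. Since $f$ is the only edge of $\GG$ between $B'$ and $B''$, each of these sets is connected by its own $\omega^\circ$-open edges.

We claim that there are sites $w'\in\mathcal T$, $y'\in B''$ and $y$, with $y$ equal or adjacent to $y'$, such that $w'$ is joined to $y$ by an $\omega^\circ$-open path that uses no edge meeting $B$. If $B''$ contains a site of $\mathcal T$, we take $w'=y=y'$ to be that site. If not, then $0$ and $z$ are outside $B''$. Since $\{0,z\}\sq x$, the graph $\GG[K(0)]$ has an edge $y'y\ne f$ with $y'\in B''$ and $y\notin B''$. The site $y$ cannot be in $B'$, so it is in $K(0)\setminus B$. Its $\omega^\circ$-cluster contains an endpoint of one of the edges that we closed. This endpoint is not $u'$, so it is a site $w'$ of $\mathcal T$. This proves the claim.

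Because $f$ is the last bridge, we have the following two facts:
\begin{itemize}
\item $\{u',y'\}\sq x$ is witnessed by the $\omega^\circ$-open edges of $B$. Indeed, a marked bridge separating $x$ from $u'$ is not an edge of $\GG[B'']$, so it does not separate $x$ from $y'$.
\item $\{v',y'\}\sq x$ is witnessed by the $\omega^\circ$-open edges of $B''$. Indeed, a marked bridge of $\GG[B'']$ separating $x$ from $v'$ would be a bridge of $\GG[B]$ coming after $f$.
\end{itemize}
Which one we use depends on the position of $w'$. Set
$$Q:=\tau_-*D*H*D*\tau .$$

\medbreak
{\em Case 3: $w'$ is on the leg from $w$ to $0$, or on the leg from $w$ to $z$.} We use the first fact. The four parts of $\mathcal T$ delimited by $w$ and $w'$, the path from $w'$ to $y$ and the event $\{u',y'\}\sq x$ occur disjointly, and $e$ is marked. Summing along the chain $w,u,u',y',y,w'$, and over $x$, gives $\eps Q(w'-w)$. The tree provides a further factor $\tau(w'-w)$. The contribution is therefore at most
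$$2\eps\,\bigl(\tau*\tau*(\tau Q)\bigr)(z),$$
where $\tau Q$ is the pointwise product.

\medbreak
{\em Case 4: $w'$ is on the leg from $w$ to $u$.} We use the second fact. The four parts of $\mathcal T$, a path from $u'$ to $v$ in $B'$, the path from $w'$ to $y$ and the event $\{v',y'\}\sq x$ occur disjointly, and both $e$ and $f$ are marked. We first sum over $x$ and along the closed chain $w',u,u',v,v',y',y,w'$ with $w'$ fixed. The sum over $w'$ then gives a factor $\chi_-$. The contribution is at most
$$\eps^2\chi_-\,(D*\tau*Q)(0)\,(\tau*\tau)(z).$$

\medbreak
We add up the four cases, using $\chi_-\le G$ and $\eps\chi_-\le C$. This gives $H\le\tau*\tau*\mu$, where
$$\mu=a\mathbf 1_{\{0\}}+\nu,\qquad a=CG+C\eps\|\tau*Q\|_\infty,\qquad\nu=2\eps\,\tau Q .$$
Note that $\|\nu\|_1=2\eps(\tau*Q)(0)$, and that $\|\mu\|_1$ is finite. Inserting $H\le\tau*\tau*\mu$ into the definition of $Q$, we get $\tau*Q\le D*D*\tau_-*\Box*\mu$, so that
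$$\eps\|\tau*Q\|_\infty\le C\delta(\eps)\|\mu\|_1 .$$
Hence $\|\mu\|_1\le CG+C\delta(\eps)\|\mu\|_1$. For small $\eps$, this implies that $a\le\|\mu\|_1\le CG$, and then that $\|\nu\|_1\le C\delta(\eps)G$. Finally,
$$\tau*\tau*H\le\Box*\mu\le a\,\Box+\|\Box\|_\infty\|\nu\|_1,$$
which is the required bound.
\end{proof}

\section{Dimension seven via pairs of adjacent clusters}\label{Sseven}

We now assume that $d=7$ and that (\ref{tpe}) holds. Call the components of the open kept edges {\em pieces}. A connection can only be lost between two adjacent pieces, and each pair of pieces needs to be counted only once, however many contacts it has. In dimension seven, there are polynomially fewer such pairs than there are contacts. Let
$$J:=\sum_yP[\hbox{the pieces of $0$ and $y$ are distinct and adjacent}].$$

\begin{lemma}\label{Lpairs}
One has $\chi-\chi_1(q,p)\le C\eps\,(1+\eps\chi)^2J$.
\end{lemma}

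\begin{proof}
Suppose that $0\lra x$ holds and $0\con x$ fails. There is a sequence of distinct pieces from that of $0$ to that of $x$, in which consecutive pieces are joined by a marked edge. For some consecutive pieces $A$ and $B$, all edges between them are erased, since otherwise $0\con x$. Furthermore, either $0\in A$, or there is an open path from $0$ that avoids $A\cup B$ and is followed by a marked edge into $A$. The same holds for $x$ and $B$, with disjoint edges.

Fix disjoint adjacent sets $A$ and $B$, and condition on the event that they are pieces. The edges that do not meet $A\cup B$ keep their law. The edges leaving $A$ or $B$ are erased independently, each with probability $\rho=\eps/(1-pq)\le C\eps$. Let $\psi=\mathbf 1_{\{0\}}+\rho\,D*\tau$. By the BK inequality, the conditional probability of the above event is at most
$$\rho\sum_{a\in A}\psi(a)\sum_{b\in B}\psi(x-b).$$
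We multiply by the probability that $A$ and $B$ are pieces, and sum over $x$, $A$ and $B$. By translation invariance, the result is $\rho\|\psi\|_1^2J$, and $\|\psi\|_1\le1+C\eps\chi$.
\end{proof}

Counting contacts would only give $J\le C\chi_-^2\le C\eps^{-2}$. The next lemma improves on this.

\begin{lemma}\label{LJ}
For small $\eps$, one has $J\le C\eps^{-13/7}$.
\end{lemma}

\begin{proof}
Let $K$ and $K'_y$ be the clusters of $0$ and $y$ in two independent percolations with parameter $pp_c$. Revealing the piece of the origin first, and using $pq\le pp_c$, we see that
$$J\le\sum_yP[K\hbox{ and }K'_y\hbox{ are at graph distance at most }1].$$
Let $n=\eps^{-5/3}$ and $R=\eps^{-1/2}\log^2(1/\eps)$. We split the right-hand side into three parts.
\begin{itemize}
\item The part where one of the two clusters has at most $n$ sites is bounded by $C\chi(pp_c)\,E[\#K;\,\#K\le n]$. By Lemma~\ref{Lmf}, this is at most $C\eps^{-1}n^{1/2}=C\eps^{-11/6}$.
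\item The part where both have more than $n$ sites and $|y|\le R$ is at most $CR^7/n=C\eps^{-11/6}\log^{14}(1/\eps)$, by independence and Lemma~\ref{Lmf}.
\item The part where $|y|>R$ is at most
$$\sum_{|y|>R}(\tau_{pp_c}*D*\tau_{pp_c})(y)\le C\eps^{-1}\sum_{|z|>(R-L)/2}\tau_{pp_c}(z),$$
which is bounded by Lemma~\ref{Lhms}.
\end{itemize}
The lemma follows because $11/6<13/7$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main3}]
Since $\chi_1\ge1$, it is enough to consider small $\eps$. Let $c_0>0$. By continuity, we can choose $q\in[p_c/2,p_c)$ with $\chi=c_0\eps^{-8/7}$, and then $\eps\chi\ge1$ if $\eps$ is small enough. The two lemmas give
$$\chi-\chi_1(q,p)\le C\eps^{3-13/7}\chi^2=Cc_0\,\chi .$$
With $c_0=1/(2C)$, we get $\chi_1(p)\ge\chi_1(q,p)\ge c_0\eps^{-8/7}/2$.
\end{proof}

\section{Remaining questions}\label{Sopen}

\subsection{Intermediate dimensions}
We have not decided whether $p_1<1$ when $3\le d\le8$. In particular, Proposition~\ref{main3} is compatible with $p_1=1$ in dimension seven: it only rules out that the threshold and the exponent are both those of a tree. For the usual lattice in dimensions $9$ and $10$, Proposition~\ref{main2} is conditional on (\ref{square}).

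\subsection{Later generations in the plane}
The $n$-th generation built with parameters $s_1,\dots,s_n$ contains a first generation with parameter $s_1\cdots s_n$. The connection estimates (i)--(iii) therefore hold for it when this product is at least $1-\eps_0$. The simulations in \cite{DJL} indicate more, namely that the threshold of each generation is smaller than $1$ when all the previous ones are taken exactly at their thresholds. We do not prove this. Our method would require an analogue of Lemma~\ref{Lnotouch} for the first generation at $p=p_1$.

\end{document}
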